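\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Arc}{\mathrm{Arc}}
\newcommand{\CY}{\mathrm{CY}}
\newcommand{\tM}{\widetilde{M_n}}
\newcommand{\tK}{\widetilde{K_N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\proofname}{\textup{\textbf{Proof}}}

\newtheorem{thm}{Theorem}[section]
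\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[Saddle connections and stability conditions in type $A_n$]
{Saddle connections and stability conditions on $\CY_N$ categories of type $A_n$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Ikeda identifies the distinguished component of the space of stability conditions on the $N$-Calabi-Yau category of an $A_n$-quiver with the universal cover of the space of monic centered polynomials $p$ of degree $n+1$ with distinct roots. The central charges are the periods of $p^{(N-2)/2}dz$. We give a short proof, which is the same for all $N\ge2$ and $n\ge1$. The stability condition attached to $p$ is characterized by the semistability of its saddle connections. We construct it by splitting saddle connections along Euclidean triangles, and we deduce surjectivity from the fact that there are at most $\binom{n+1}{2}$ of them. The proof needs no cluster categories, exchange graphs or analysis of walls.
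\end{abstract}

\maketitle

\section{Introduction}

Bridgeland \cite{Bri07} associated to a triangulated category $\D$ a complex manifold $\Stab(\D)$ of stability conditions. This paper concerns the $N$-Calabi-Yau ($\CY_N$) category $\D_n^N$ of dg modules with finite dimensional total cohomology over the Ginzburg dg algebra of an $A_n$-quiver. Ikeda \cite{Ike17} described the distinguished component $\Stab^\circ(\D_n^N)$ in terms of the quadratic differentials $p(z)^{N-2}dz^{\otimes2}$, where $p$ is a polynomial of degree $n+1$. Our purpose is to prove his theorem by a direct argument.

\subsection{Background}
The case $N=2$ is due to Thomas \cite{Tho06}. The case $N=3$ comes from Sutherland \cite{Sut} for $n=2$ and from Bridgeland-Smith \cite{BS15} in general. Bridgeland-Qiu-Sutherland \cite{BQS20} treated $n=2$ for all $N$.

For $N\ge3$, Ikeda follows the plan of \cite{BS15}. He matches $N$-angulations with hearts, and flips with simple tilts, through higher cluster categories \cite{BM08,KQ15}. This defines a map on saddle-free differentials, which is then extended over a stratification by the number of saddle trajectories. Surjectivity rests on a compactness theorem for differentials and on the description of stable objects in \cite{BS15}.

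Christ-Haiden-Qiu \cite{CHQ} later proved a much more general correspondence. They match flips with tilts by means of perverse schobers, and they extend the map across walls using results of Barbieri-M\"oller-Qiu-So \cite{BMQS24}. Thus both proofs compare two exchange graphs and then pass from the graphs to the manifolds. The proof below has neither of these steps.

\subsection{Summary of results}
Let $M_n$ be the space of polynomials $z^{n+1}+u_1z^{n-1}+\dots+u_n$ with distinct roots. Its universal cover $\tM$ carries actions of the braid group $B_{n+1}$ and of $\C$. Integrating $p^{(N-2)/2}dz$ over a rank $n$ lattice $\Gamma$ of cycles gives the period map $\cW_N\colon\tM\to\Hom_\Z(\Gamma,\C)$ (Section \ref{sec_poly}). On $\Stab(\D_n^N)$, the braid group acts by spherical twists and $\C$ acts by rotation and rescaling. We write $\cZ$ for the map which takes the central charge (Sections \ref{sec_cat} and \ref{sec_stab}).

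\begin{thm}[\cite{Ike17}, Theorem 1.1; Theorem \ref{main} below]
Let $N\ge2$ and $n\ge1$, and identify $K(\D_n^N)$ with $\Gamma$ by \eqref{eq_K}. Then we have a commutative diagram
\[
\xymatrix{
\tM\ar[rr]^{\tK}\ar[dr]_{\cW_N}&&\Stab^\circ(\D_n^N)\ar[dl]^{\cZ}\\
&\Hom_\Z(\Gamma,\C)&
}
\]
in which $\tK$ is biholomorphic and equivariant for both $B_{n+1}$ and $\C$.
\end{thm}

Besides standard topology and complex analysis, we quote the following results, each stated where it is used:
\begin{itemize}
\item classical facts on braids and arcs (Section \ref{sec_space} and Proposition \ref{braid});
\item two classical facts on trajectories (Theorem \ref{strebel}) and the measurable Riemann mapping theorem (Theorem \ref{AB});
\item the basic properties of $\D_n^N$ and its faithful braid group action (Section \ref{sec_twist});
\item the foundations of stability conditions (Section \ref{sec_found}).
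\end{itemize}
We use no result of \cite{Ike17} or \cite{BS15}, and nothing that was previously known about the space $\Stab(\D_n^N)$.

\subsection{Basic ideas}
The braid group action attaches a spherical object $X_\gamma$ to each graded arc $\gamma$ between two roots. We look for a stability condition in which $X_\gamma$ is semistable whenever $\gamma$ is a saddle connection. This requirement does not single out a direction, so there are no walls to cross, and equivariance is automatic. The proof has three main points.

First, a Euclidean triangle of saddle connections gives an exact triangle. By the braid group action, this is a statement about one pair of spherical objects.

Second, in any direction without saddle connections, the strips of the foliation give a tree, and every saddle connection is built from the edges of this tree by triangles. So the heart generated by the tree contains a shift of \emph{every} saddle connection. Comparing two directions then shows that saddle connections are semistable.

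Third, two roots are joined by at most one saddle connection. So the phases have a gap whose size is bounded below independently of $p$. It follows at once that the image of $\tK$ is closed.

Many ingredients are borrowed. Stable objects appear as straight arcs in \cite{Tho06}. Haiden-Katzarkov-Kontsevich \cite{HKK17} construct stability conditions from geodesics on Fukaya categories of surfaces, where they rely on a classification of all objects. These two papers are the closest to ours in spirit, and our gradings are those of \cite{HKK17}. The correspondence between arcs and spherical objects is due to Khovanov-Seidel \cite{KS02} (see also \cite{Qiu16}); we rederive the small part that we need. Standard saddle connections and their use as simple objects come from \cite{BS15}. The quasiconformal deformation of strips is modeled on work of Branner-Dias and Dias-Tan on polynomial vector fields \cite{BD10,DT16}. The link between gaps in the phases and finite hearts also appears in \cite{QW18}. Our contribution is to replace the comparison of exchange graphs, the extension across walls and the compactness argument by the second and third points above.

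\subsection*{Notations}
We fix $N\ge2$, $n\ge1$, an orientation of the $A_n$-quiver and an algebraically closed field $\mathbf k$. We put $\D:=\D_n^N$ and $d:=(N-2)(n+1)+2$. For $\theta\in\R$, let $\bH_\theta:=\{re^{i\pi\phi}\mid r>0,\ \theta<\phi<\theta+1\}$.

\section{Polynomials, periods and graded arcs}
\label{sec_poly}

\subsection{Spaces of polynomials}
\label{sec_space}
We describe paths in $M_n$ by moving the roots, tacitly translating them so that their sum stays zero. Fix $p_0\in M_n$ with real roots $a_1<\dots<a_{n+1}$ and a point $x_0\in\tM$ over it. The polynomial under a point $x\in\tM$ is denoted by $p$. Its roots are single-valued functions of $x$, so they are labeled by $1,\dots,n+1$.

Let $c_j:=[a_j,a_{j+1}]$, and let $\tau_j$ be the loop which turns $c_j$ clockwise through the angle $\pi$ about its midpoint. These loops are the standard generators of $B_{n+1}=\pi_1(M_n,p_0)$. We compose loops from right to left. The group acts on $\tM$ by deck transformations, in such a way that the lift of a loop $g$ which starts at $gx_0$ ends at $x_0$.

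A number $t\in\C$ acts on $M_n$ by multiplying the roots by $e^{-2\pi it/d}$. This action lifts to $\tM$, where it commutes with $B_{n+1}$. The center of $B_{n+1}$ is generated by the rotation of all roots through $2\pi$ if $n\ge2$, and through $\pi$ if $n=1$ (see \cite[Section 1.3]{KT08}). Hence \emph{every central braid acts on $\tM$ as an element of $\C$.}

Put $\varphi_p:=p(z)^{N-2}dz^{\otimes2}$. The map $z\mapsto e^{-2\pi it/d}z$ pulls $\varphi_{t\cdot p}$ back to $e^{-2\pi it}\varphi_p$.

\subsection{Homology groups and periods}
If $N$ is even, let $H(p):=H_1(\C,p^{-1}(0);\Z)$ and $\sqrt{\varphi_p}:=p^{(N-2)/2}dz$. If $N$ is odd, let $H(p)$ be the first integral homology of the affine curve $y^2=p(z)$, and let $\sqrt{\varphi_p}:=y^{N-2}dz$. These groups form a local system, which is trivial over $\tM$ with fiber $\Gamma:=H(p_0)$. The period map is the holomorphic map
\[
\cW_N\colon\tM\to\Hom_\Z(\Gamma,\C),\qquad x\mapsto Z_x,\qquad Z_x(\xi):=\int_\xi\sqrt{\varphi_p}.
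\]

\subsection{Graded arcs}
\begin{defi}
An \emph{arc} of $x\in\tM$ is a smoothly embedded, unoriented compact interval $\gamma\subset\C$ which meets the roots exactly in its two ends. A \emph{grading} is a continuous function $\phi_\gamma\colon\gamma\to\R$ such that $\varphi_p(v,v)\in\R_{>0}\,e^{2\pi i\phi_\gamma(z)}$ for all nonzero tangent vectors $v$ at interior points $z$. The shift $\gamma[m]$ has the grading $\phi_\gamma+m$.

Let $\Arc$ be the set of path components of the space of pairs $(x,\gamma)$, where $\gamma$ is a graded arc of $x$ and arcs have the $C^1$ topology.
\end{defi}

Every arc has a grading, unique up to shift. If $v$ is a tangent vector at an end $a$ pointing into the arc, then
\begin{equation}
\label{eq_end}
2\pi\phi_\gamma(a)\equiv\arg\bigl(p'(a)^{N-2}v^N\bigr)\pmod{2\pi}.
\end{equation}
We use the same letter for a graded arc and its class in $\Arc$, and we write $\gamma\sim\delta$ if two classes differ by a shift. The labels of the two ends depend only on the class. The braid group acts on $\Arc$ by $g(x,\gamma):=(gx,\gamma)$. For an arc $\gamma$ of $x_0$, the class $g\gamma$ is obtained by dragging $\gamma$ around the loop $g$. Since $\tM$ is simply connected, $\Arc/{\sim}$ is the set of isotopy classes of arcs of $p_0$ with its usual braid group action. We regard $c_1,\dots,c_n$ as arcs of $x_0$, graded arbitrarily for the moment.

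A graded arc defines a cycle $\hat\gamma$. It is $\gamma$ itself if $N$ is even, and the circle over $\gamma$ in the curve $y^2=p(z)$ if $N$ is odd. We orient it so that $\sqrt{\varphi_p}$ has argument $\pi\phi_\gamma$ on positive tangent vectors. This gives a map $\Arc\to\Gamma$ with $\widehat{\gamma[1]}=-\hat\gamma$. The classes $\hat c_1,\dots,\hat c_n$ form a basis of $\Gamma$, because $\C$ deformation retracts to $[a_1,a_{n+1}]$ and the curve retracts to the preimage of this segment.

\begin{lem}
\label{free}
If $\gamma[m]=\gamma$ in $\Arc$, then $m=0$.
\end{lem}
\begin{proof}
We use Hopf's secant homotopy. A path from $(x,\gamma)$ to $(x,\gamma[m])$ is a loop of ungraded arcs, whose ends $a,b$ keep their labels. Parametrize these arcs by $[0,1]$ at constant speed, starting from $a$. By \eqref{eq_end}, $m$ is the winding number of $p'(a)^{N-2}\gamma'(0)^N$ along the loop. The secants $(\gamma(s)-a)/s$ give a homotopy in $\C^*$ from the loop $\gamma'(0)$ to the loop $b-a$. Both $p'(a)$ and $b-a$ are nowhere vanishing functions on the simply connected space $\tM$, so $m=0$.
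\end{proof}

Two graded arcs $\gamma,\delta$ of $x$ are \emph{adjacent} if they meet only in one common end $a$ and leave it in different directions. Let $\omega\in(0,2\pi)$ be the counterclockwise angle from $\gamma$ to $\delta$ at $a$, measured in the coordinate $z$. We define
\[
\ind(\gamma,\delta):=\phi_\gamma(a)-\phi_\delta(a)+\frac{N\omega}{2\pi}.
\]
This is an integer by \eqref{eq_end}, so it is constant in families of adjacent pairs. Clearly
\begin{equation}
\label{eq_ind}
\ind(\gamma,\delta)+\ind(\delta,\gamma)=N,\qquad
\ind(\gamma[l],\delta[m])=\ind(\gamma,\delta)+l-m.
\end{equation}

\subsection{The braid group action on arcs}
The following facts are classical. Elements which involve an index larger than $n$ are to be omitted.

\begin{prop}
\label{braid}
\begin{enumerate}
\item Every class in $\Arc$ has the form $gc_1[m]$, and $c_{j+1}\sim\tau_j\tau_{j+1}c_j$.
\item The group $\{g\mid gc_1\sim c_1\}$ is generated by $\tau_1$, $\tau_2\tau_1^2\tau_2$ and $\tau_3,\dots,\tau_n$. It is the centralizer of $\tau_1$.
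\item An ordered pair of adjacent graded arcs of $x$ can be deformed, together with $x$ and through adjacent pairs, to shifts of the arcs $(c_1,c_2)$ of some point $gx_0$. The same holds for disjoint pairs, with $(c_1,c_3)$.
\end{enumerate}
\end{prop}

The statement on the centralizer is \cite[Theorem 2.2]{FRZ96}. The rest is the change of coordinates principle \cite[Sections 1.3 and 9.1]{FM12}, and we recall the reason. By shrinking, one sees that the space of embedded intervals in $\C$ is homotopy equivalent to the circle of unoriented directions, and that ordered adjacent pairs and ordered disjoint pairs form connected spaces. The remaining roots move freely in the complement, which is connected. For the single arc $c_1$, the loop $\tau_1$ goes once around the circle of directions. The complement of $c_1$ is an annulus, whose braid group is generated by $\tau_3,\dots,\tau_n$ and the loop $\tau_2\tau_1^2\tau_2$ which carries $a_3$ clockwise around $c_1$.

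For $\alpha\sim gc_1$, we define the \emph{half-twist} $\tau_\alpha:=g\tau_1g^{-1}$. It is well defined by (2). We have $\tau_{g\alpha}=g\tau_\alpha g^{-1}$, and $\tau_{c_j}=\tau_j$ by (1). The arc $\tau_1c_2$ runs from $a_1$ to $a_3$ below $a_2$. Hence (3) gives the following rule for adjacent arcs $\alpha,\gamma$.
\begin{itemize}
\item[$(*)$] Up to shift, $\tau_\alpha\gamma$ is obtained by rounding off the corner of $\alpha\cup\gamma$ inside the sector swept counterclockwise from $\alpha$ to $\gamma$.
\end{itemize}

\begin{lem}
\label{shifts}
In $\Arc$ we have
\[
\tau_1c_1=c_1[1-N],\qquad\tau_2\tau_1^2\tau_2\,c_1=c_1[2-N],\qquad\tau_jc_1=c_1\quad(j\ge3).
\]
\end{lem}
\begin{proof}
Let $z$ be the midpoint of $c_1$ and $v$ a tangent vector there. The shift is the winding number of $p(z)^{N-2}v^2$ along the loop. Along $\tau_1$, both $p(z)$ and $v^2$ have winding number $-1$. Along the other loops $c_1$ stays fixed, and $p(z)$ has winding number $-1$ and $0$ respectively.
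\end{proof}

\section{Saddle connections}

\subsection{Geodesics and strips}
The local coordinates $w=\int\sqrt{\varphi_p}$ are defined up to $w\mapsto\pm w+c$. They give $\C$ a complete flat metric with cone angle $N\pi$ at each root. If $w$ vanishes at a root, then $w^{2/N}$ is a holomorphic coordinate there. For $N=2$, the roots are just marked points of the Euclidean plane. A \emph{geodesic} is a locally shortest path. Equivalently, it is straight in the coordinate $w$ away from the roots, and it makes angles at least $\pi$ on both sides at the roots.

A \emph{saddle connection} is a straight segment which meets the roots exactly at its ends. Its gradings are constant, and the constant $\phi(\gamma)$ is called the \emph{phase}. Let $\ell(\gamma)$ be the flat length of $\gamma$ if $N$ is even, and twice this length if $N$ is odd. Then
\begin{equation}
\label{eq_period}
Z_x(\hat\gamma)=\ell(\gamma)\,e^{i\pi\phi(\gamma)}.
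\end{equation}
We call $\theta\in\R$ \emph{regular} for $x$ if it is not the phase of any graded saddle connection of $x$.

\begin{thm}[{\cite[Theorem 14.2.1 and Section 11]{Str84}}]
\label{strebel}
\begin{enumerate}
\item Two points of $\C$ are joined by at most one geodesic. In particular, geodesics are embedded.
\item Let $\theta$ be regular. From each root there issue $N$ infinite straight rays in the directions $\pm e^{i\pi\theta}$. These \emph{$\theta$-rays} cut $\C$ into finitely many Euclidean half-planes and infinite strips. Each boundary line of such a piece consists of one root and two consecutive rays.
\end{enumerate}
\end{thm}
For (2), see also \cite[Section 2.4]{HKK17}. Both statements are obvious when $N=2$.

By (1), saddle connections are arcs, and \emph{each $x$ has at most $\binom{n+1}{2}$ of them up to shift}. In particular, all but finitely many $\theta$ modulo $\Z$ are regular. The segments $c_j$ are saddle connections of $x_0$, and consecutive ones make flat angles $N\pi/2\ge\pi$. So $[a_1,a_{n+1}]$ is a geodesic, and $x_0$ has no other saddle connections.

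Let $\theta$ be regular. In each strip, the two boundary roots are joined by one saddle connection, called \emph{standard}. We grade it so that its phase lies in $(\theta,\theta+1)$, and denote the set of these graded arcs by $T_\theta(x)$. Contract each ray and each half-plane to its root, and each strip to its standard saddle connection. This is a deformation retraction of $\C$. Hence $T_\theta(x)$ is the set of edges of a tree on the $n+1$ roots, and it has $n$ elements.

Suppose that $\gamma,\delta\in T_\theta(x)$ are adjacent. As we turn counterclockwise from $\gamma$ to $\delta$, the phase increases from $\phi(\gamma)$ to $\phi(\delta)+\ind(\gamma,\delta)$. It lies in $\theta+\Z$ exactly when we cross a $\theta$-ray. Since $\gamma$ and $\delta$ lie in different strips,
\begin{equation}
\label{eq_rays}
\ind(\gamma,\delta)=\#\{\theta\text{-rays crossed from $\gamma$ to $\delta$}\}\ge1.
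\end{equation}

\subsection{Deformation of strips}
\begin{thm}[\cite{AB60}, \cite{Ahl06}]
\label{AB}
For each $\mu\in L^\infty(\C)$ with $\|\mu\|_\infty<1$, there is a unique quasiconformal homeomorphism $f^\mu$ of $\C$ which has Beltrami coefficient $\mu$ and fixes $0$ and $1$. The value $f^\mu(z)$ is continuous in $(\mu,z)$. Both $f^\mu$ and its inverse grow at most polynomially.
\end{thm}
The last assertion is the H\"older continuity of quasiconformal maps at $\infty$.

\begin{prop}
\label{deform}
Let $\theta$ be regular for $x$, and write $T_\theta(x)=\{\gamma_1,\dots,\gamma_n\}$. There is an open neighborhood $V_\theta(x)\subset\tM$ of $x$ such that
\begin{enumerate}
\item $\theta$ is regular for every $y\in V_\theta(x)$, and $T_\theta(y)=T_\theta(x)$ in $\Arc$;
\item $y\mapsto(Z_y(\hat\gamma_j))_j$ is a homeomorphism $V_\theta(x)\to\bH_\theta^n$.
\end{enumerate}
\end{prop}
\begin{proof}
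Put $v_j:=Z_x(\hat\gamma_j)$. For $u\in\bH_\theta^n$, let $L_j$ be the real linear map of $\C$ which fixes $e^{i\pi\theta}$ and sends $v_j$ to $u_j$. It preserves the orientation. Replace the coordinate $w$ by $L_j\circ w$ on the $j$-th strip, and keep it on the half-planes. Lengths along the rays do not change, so the pieces still fit together. We get a new flat structure with the same cone angles, the same $\theta$-rays and the same standard saddle connections. The period of $\gamma_j$ is now $u_j$.

The new conformal structure has a Beltrami coefficient $\mu_u$ of norm less than $1$, which is continuous in $u$ and vanishes for $u=v$. The map $f_u:=f^{\mu_u}$ carries the new flat structure to that of a differential $q_u(z)dz^{\otimes2}$. Here $q_u$ is entire, vanishes to order $N-2$ at the images $f_u(a)$ of the roots, and has no other zeros. The $L_j$ change areas by a bounded factor, and $f_u^{-1}$ grows polynomially. So the area $\int_{|z|<R}|q_u|$ grows polynomially in $R$. By the mean value inequality, $q_u$ is a polynomial:
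\[
q_u(z)=C(u)\prod_a\bigl(z-f_u(a)\bigr)^{N-2}.
\]
The square of the integral of $\prod_a(z-f_u(a))^{(N-2)/2}dz$ over $f_u(\gamma_1)$ is continuous in $u$, and it is a fixed nonzero multiple of $u_1^2/C(u)$. Hence $C$ is continuous. As $\bH_\theta^n$ is simply connected, $C=\lambda^d$ for a continuous function $\lambda$ with $\lambda(v)=1$.

Replace $f_u$ by $\lambda(u)(f_u-b(u))$, where $b(u)$ is the barycenter of the points $f_u(a)$. The differential then becomes $\varphi_{p_u}$ for a continuous family $p_u\in M_n$ with $p_v=p$. Lift this family to a map $s\colon\bH_\theta^n\to\tM$ with $s(v)=x$.

By construction, $\theta$ is regular for $s(u)$, and the standard saddle connections are the arcs $f_u(\gamma_j)$ with phases $\frac1\pi\arg u_j$. These arcs vary continuously with $u$. They do so in the $C^1$ topology, because they are straight in the coordinates $w$ and $w^{2/N}$ of $p_u$, which also vary continuously. So they represent the classes $\gamma_j\in\Arc$, and $Z_{s(u)}(\hat\gamma_j)=u_j$. In particular $s$ is injective. By invariance of domain, it is a homeomorphism onto an open set $V_\theta(x)$.
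\end{proof}

\subsection{Triangles}
\begin{defi}
A \emph{triangle} is a triple $(\alpha,\gamma,\beta)$ of graded saddle connections of one point $x$ with
\[
\phi(\alpha)<\phi(\gamma)<\phi(\beta)<\phi(\alpha)+1,
\]
which are the sides of an embedded Euclidean triangle containing no roots except its vertices. A subset $\cS\subset\Arc$ is \emph{saturated} if $\alpha,\beta\in\cS$ implies $\gamma\in\cS$ for every triangle $(\alpha,\gamma,\beta)$ of every $x$.
\end{defi}

\begin{lem}
\label{triangle}
A triangle satisfies $\hat\gamma=\hat\alpha+\hat\beta$, $\ind(\alpha,\gamma)=\ind(\gamma,\beta)=0$ and $\beta\sim\tau_\alpha\gamma$.
\end{lem}
\begin{proof}
Choose a coordinate $w$ on the triangle, and orient each side so that it is a vector of argument $\pi\phi$. The three vectors lie in an open half-plane, so the middle one $\gamma$ is the sum of the other two. Thus $\alpha+\beta-\gamma$ bounds the triangle, up to sign. This gives the first formula; for odd $N$, apply it to both lifts of the triangle.

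At their common vertex, $\alpha$ and $\gamma$ both point inward or both point outward. So the interior angle is swept counterclockwise from $\alpha$ to $\gamma$, and its flat size $N\omega/2$ equals $\pi(\phi(\gamma)-\phi(\alpha))$. Hence $\ind(\alpha,\gamma)=0$, and $(*)$ gives $\beta\sim\tau_\alpha\gamma$. In the same way, $\ind(\gamma,\beta)=0$.
\end{proof}

The next result takes the place of wall crossing.

\begin{prop}
\label{principle}
Let $\theta$ be regular for $x$, and let $\cS$ be a saturated set containing $T_\theta(x)$.
\begin{enumerate}
\item $\cS$ contains every graded saddle connection of $x$ with phase in $(\theta,\theta+1)$.
\item If $\cS$ is invariant under shifts, then it contains every graded saddle connection of every point of $\tM$. In particular, it contains $c_1,\dots,c_n$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\gamma$ be such a saddle connection. We use induction on its \emph{height} $\Im(e^{-i\pi\theta}Z_x(\hat\gamma))>0$, which takes only finitely many values. If the interior of $\gamma$ meets no $\theta$-ray, then $\gamma$ lies in one piece and is standard. Otherwise there are segments of direction $\pm e^{i\pi\theta}$ from the interior of $\gamma$ to a root. Their number is finite, since each ray meets $\gamma$ at most once. Take a shortest one, with length $r$ and root $a$.

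Slide the interior of $\gamma$ parallel to this segment. By minimality, it meets no root before distance $r$. So it sweeps out an immersed open parallelogram without roots, and $a$ lies on the side opposite to $\gamma$. Join $a$ to the two ends of $\gamma$ inside the parallelogram. This gives a Euclidean triangle whose sides are saddle connections. It is embedded, because any two of its points are joined within it by a geodesic, and geodesics are embedded.

The function $\Im(e^{-i\pi\theta}w)$ takes a value at $a$ strictly between its values at the ends of $\gamma$. So the new sides, graded with phases in $(\theta,\theta+1)$, have periods adding up to that of $\gamma$. Suitably named, they form a triangle $(\alpha,\gamma,\beta)$, and both have smaller height than $\gamma$. Hence $\alpha,\beta\in\cS$, and so $\gamma\in\cS$.

(2) Call $y\in\tM$ \emph{good} if $\cS$ contains all its graded saddle connections. Let $\eta$ be any regular value for $y$. By (1), $y$ is good if and only if $T_\eta(y)\subset\cS$. By Proposition \ref{deform}, either all points of $V_\eta(y)$ are good or none is. Since $x$ is good and $\tM$ is connected, every point is good.
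\end{proof}

\section{$\CY_N$ categories and arcs}
\label{sec_cat}

\subsection{Spherical twists}
\label{sec_twist}
We need the following standard properties of $\D$ (see \cite{Kel11,KQ15}). It is $\CY_N$, so $\Hom^m(E,F)\cong\Hom^{N-m}(F,E)^*$. It has a bounded t-structure whose heart, the \emph{standard heart}, is the extension closure of the simple modules $S_1,\dots,S_n$. These objects are \emph{spherical}: $\Hom^\bullet(S_j,S_j)=\mathbf k\oplus\mathbf k[-N]$. The space $\Hom^\bullet(S_j,S_l)$ is zero for $|j-l|\ge2$. For $|j-l|=1$ it is one-dimensional, and its degree $e_{jl}\ge1$ satisfies $e_{jl}+e_{lj}=N$.

A spherical object $S$ defines an autoequivalence $\Phi_S$, with exact triangles
\[
\Hom^\bullet(S,E)\otimes S\to E\to\Phi_SE,\qquad
\Phi_S^{-1}E\to E\to\Hom^\bullet(E,S)^*\otimes S.
\]
Up to isomorphism, $\Phi_S$ does not change when $S$ is shifted.

\begin{thm}[{\cite[Lemma 2.11, Theorems 2.17 and 2.18]{ST01}}]
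\label{ST}
The assignment $\tau_j\mapsto\Phi_{S_j}$ extends to an injective homomorphism $B_{n+1}\to\Aut(\D)$, $g\mapsto\Phi_g$. For spherical $S$, we have $\Phi_g\Phi_S\Phi_g^{-1}\cong\Phi_{\Phi_gS}$.
\end{thm}
For the dg setting, see \cite[Section 4]{ST01} or \cite[Theorem 1]{NV}. These proofs do not involve stability conditions.

\subsection{Objects associated to arcs}
\begin{prop}
\label{objects}
There is a unique map $\gamma\mapsto X_\gamma$ from $\Arc$ to isomorphism classes of spherical objects such that
\[
X_{c_1}=S_1,\qquad X_{g\gamma[m]}=\Phi_gX_\gamma[m].
\]
It is injective, and $X_{c_j}$ is a shift of $S_j$.
\end{prop}
\begin{proof}
Let $|j-l|=1$. The two triangles above give
\[
\Phi_{S_l}S_j\cong\Cone(S_l[-e_{lj}]\to S_j)\cong\Phi_{S_j}^{-1}S_l[1-e_{lj}],
\]
that is,
\begin{equation}
\label{eq_swap}
\Phi_{S_j}\Phi_{S_l}S_j\cong S_l[1-e_{lj}].
\end{equation}
Applying this twice, we find that $\tau_2\tau_1^2\tau_2$ sends $S_1$ to $S_1[2-N]$. The first triangle also gives $\Phi_{S_1}S_1\cong S_1[1-N]$, and $\Phi_{S_j}S_1\cong S_1$ for $j\ge3$. These are the shifts in Lemma \ref{shifts}. By Proposition \ref{braid}(2) and Lemma \ref{free}, $gc_1=c_1[m]$ therefore implies $\Phi_gS_1\cong S_1[m]$. So $X_{gc_1[m]}:=\Phi_gS_1[m]$ is well defined. By Proposition \ref{braid}(1) and \eqref{eq_swap}, this defines $X$ on all of $\Arc$, and $X_{c_j}$ is a shift of $S_j$.

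For injectivity, it suffices to show that $X_\gamma\cong S_1$ implies $\gamma=c_1$. Write $\gamma\sim gc_1$. Then $\Phi_gS_1$ is a shift of $S_1$, so $g$ commutes with $\tau_1$ by Theorem \ref{ST}. Thus $\gamma=c_1[m]$ for some $m$, and $S_1[m]\cong S_1$ forces $m=0$.
\end{proof}

From now on we grade $c_j$ so that $X_{c_j}=S_j$, and we identify
\begin{equation}
\label{eq_K}
K(\D)=\Gamma,\qquad[S_j]=\hat c_j.
\end{equation}
Note that $\Phi_{\tau_\alpha}\cong\Phi_{X_\alpha}$ for all $\alpha\in\Arc$, by Theorem \ref{ST}.

\begin{prop}
\label{homs}
Consider graded arcs of a point $x\in\tM$.
\begin{enumerate}
\item If $\gamma,\delta$ are disjoint, then $\Hom^\bullet(X_\gamma,X_\delta)=0$.
\item If $\gamma,\delta$ are adjacent, then $\Hom^\bullet(X_\gamma,X_\delta)$ is one-dimensional and lies in degree $\ind(\gamma,\delta)$.
\item If $(\alpha,\gamma,\beta)$ is a triangle, there is an exact triangle $X_\alpha\to X_\gamma\to X_\beta\to X_\alpha[1]$.
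\end{enumerate}
\end{prop}
\begin{proof}
By Proposition \ref{braid}(3), the pair $(X_\gamma,X_\delta)$ is, up to shifts, the image of $(S_1,S_3)$ or $(S_1,S_2)$ under some $\Phi_g$. This proves (1). In (2), it shows that the space is one-dimensional of degree $\ind(\gamma,\delta)+e$, where $e:=e_{12}-\ind(c_1,c_2)$ does not depend on the pair. Apply this to both $(\gamma,\delta)$ and $(\delta,\gamma)$, and add. The $\CY_N$ property and \eqref{eq_ind} give $N=N+2e$, so $e=0$.

For (3), part (2) and Lemma \ref{triangle} show that the twist triangle has the form
\[
X_\alpha\to X_\gamma\to\Phi_{X_\alpha}X_\gamma\cong X_{\tau_\alpha\gamma}\cong X_\beta[m]
\]
for some $m$. The second arrow is nonzero, since otherwise $X_\alpha$ would be decomposable. Hence $m=\ind(\gamma,\beta)=0$.
\end{proof}

\section{Bridgeland stability conditions}
\label{sec_stab}

\subsection{Spaces of stability conditions}
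\label{sec_found}
We write $\sigma=(Z,\cP)$ for a stability condition, and $\phi_\sigma^\pm(E)$ for the largest and smallest Harder-Narasimhan phases of $E\ne0$. As in \cite{Ike17}, we require the support property: $|Z(E)|/\|[E]\|$ is bounded below by a positive constant on semistable objects. The actions of $\Aut(\D)$ and $\C$ are
\[
\Phi\cdot\sigma=(Z\circ\Phi^{-1},\Phi\cP),\qquad
t\cdot\sigma=\bigl(e^{-i\pi t}Z,\cP(\,\cdot+\Re t)\bigr).
\]
The action of $\C$ is free. The component $\Stab^\circ(\D)$ is the one which contains the stability conditions with the standard heart. We use three facts from \cite{Bri07}.
\begin{itemize}
\item[(S1)] The map $\cZ\colon\Stab(\D)\to\Hom_\Z(\Gamma,\C)$ is locally biholomorphic. Open balls for $\dist(\sigma,\sigma'):=\sup_{E,\pm}|\phi^\pm_\sigma(E)-\phi^\pm_{\sigma'}(E)|$ are open sets (Theorem 1.2 and Section 6).
\item[(S2)] A full additive subcategory $\cH$ is the heart of a bounded t-structure if $\Hom^{<0}(\cH,\cH)=0$ and every nonzero object has a filtration with successive factors in $\cH[m_1],\dots,\cH[m_r]$, where $m_1>\dots>m_r$ (Lemma 3.2).
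\item[(S3)] Each $\cP(\theta,\theta+1]$ is the heart of a bounded t-structure. For such a heart $\cH$ of finite length, stability conditions with $\cP(\theta,\theta+1]=\cH$ correspond to homomorphisms $Z$ which give all nonzero objects of $\cH$ phases in $(\theta,\theta+1]$. An object of $\cH$ is semistable when no subobject has larger phase (Propositions 2.4 and 5.3).
\end{itemize}

\subsection{Simple-minded collections and chambers}
A collection $\E=(E_1,\dots,E_n)$ is \emph{simple-minded} if it generates $\D$ as a triangulated category, $\Hom^{<0}(E_j,E_l)=0$ and $\dim\Hom(E_j,E_l)=\delta_{jl}$. We define its \emph{chambers} by
\[
U_\theta(\E):=\{\sigma\in\Stab(\D)\mid E_1,\dots,E_n\in\cP(\theta,\theta+1)\}.
\]
The next lemma is well known (compare \cite{KY14}), and we include the proof.

\begin{lem}
\label{chamber}
The extension closure $\langle\E\rangle$ of a simple-minded collection is a heart of finite length with simple objects $E_1,\dots,E_n$. The set $U_\theta(\E)$ is open, its points satisfy $\cP(\theta,\theta+1]=\langle\E\rangle$, and $\sigma\mapsto(Z(E_j))_j$ is a homeomorphism $U_\theta(\E)\to\bH_\theta^n$.
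\end{lem}
\begin{proof}
Every object has a filtration with factors of the form $E_j[m]$. Suppose that a factor $E_j[m]$ is followed by $E_l[m']$ with $m<m'$. The connecting map $E_l[m']\to E_j[m+1]$ is zero or invertible, so we can exchange or cancel the two factors. After finitely many steps the shifts are non-increasing, and $\langle\E\rangle$ is a heart by (S2). A nonzero subobject of $E_j$ contains some $E_l$, and the inclusion $E_l\to E_j$ must be invertible. So the $E_j$ are simple, and their classes form a basis of $K(\D)$.

The set $U_\theta(\E)$ is open by (S1). Its points satisfy $\langle\E\rangle\subset\cP(\theta,\theta+1]$, and nested hearts are equal. So the map to $\bH_\theta^n$ is bijective by (S3). Here the support property holds because the additive function $\Im(e^{-i\pi\theta}Z)$ is positive on each $E_j$. The map is a homeomorphism by (S1).
\end{proof}

\begin{lem}
\label{component}
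If $\E=(S_1[m_1],\dots,S_n[m_n])$ is simple-minded, then $U_\theta(\E)\subset\Stab^\circ(\D)$ for all $\theta$.
\end{lem}
\begin{proof}
The set $\bigcup_\theta U_\theta(\E)=\R\cdot U_0(\E)$ is connected, and it lies in $\Stab^\circ(\D)$ when all $m_j$ vanish. Let $e_j$ be the degree of $\Hom^\bullet(E_j,E_{j+1})$. A collection of this form is simple-minded exactly when $1\le e_j\le N-1$ for all $j$.

For $0\le j<n$, consider the move $\E\mapsto\E'$ which replaces $E_l$ by $E_l[1]$ for all $l>j$. For $j=0$ it is a global shift. For $j>0$ it lowers $e_j$ by one and keeps the other degrees. So these moves and their inverses connect all simple-minded collections of this form, through simple-minded ones. Take a point of $U_0(\E)$ where $E_l$ has phase $3/4$ for $l\le j$ and phase $1/4$ for $l>j$. It also lies in $U_{1/2}(\E')$, so a move does not change the component.
\end{proof}

\section{From polynomials to stability conditions}

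\subsection{Hearts from trees}
\begin{prop}
\label{hearts}
Let $\theta$ be regular for $x\in\tM$.
\begin{enumerate}
\item The objects $X_\gamma$ with $\gamma\in T_\theta(x)$ form a simple-minded collection. We denote its heart by $\cH_\theta(x)$ and its chamber $U_\theta$ by $U_\theta(x)$.
\item $X_\gamma\in\cH_\theta(x)$ for every graded saddle connection $\gamma$ of $x$ with phase in $(\theta,\theta+1)$.
\item $[X_\gamma]=\hat\gamma$ for every graded saddle connection $\gamma$ of $x$.
\end{enumerate}
\end{prop}
\begin{proof}
The objects in (1) are spherical, and distinct edges of the tree are disjoint or adjacent. So the conditions on morphisms follow from Proposition \ref{homs} and \eqref{eq_rays}. Let $\D'$ be the triangulated subcategory generated by these objects, and let $\cH$ be their extension closure. By Proposition \ref{homs}(3) and Lemma \ref{triangle}, the three sets
\[
\{\gamma\mid X_\gamma\in\D'\},\qquad
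\{\gamma\mid X_\gamma\in\cH\},\qquad
\{\gamma\mid[X_\gamma]=\hat\gamma\}
\]
are saturated. We apply Proposition \ref{principle} to each of them. The first is invariant under shifts and contains $T_\theta(x)$. Hence it contains every $c_j$, so $\D'=\D$ and (1) holds. The second contains $T_\theta(x)$, which gives (2). The third is invariant under shifts and contains all graded saddle connections of $x_0$ by \eqref{eq_K}, which gives (3).
\end{proof}

\subsection{Stability conditions from saddle connections}
\begin{prop}
\label{construct}
For each $x\in\tM$, there is a unique stability condition $\tK(x)=(Z,\cP)$ such that
\begin{equation}
\label{eq_char}
X_\gamma\in\cP(\phi(\gamma))\quad\text{and}\quad|Z(X_\gamma)|=\ell(\gamma)
\end{equation}
for all graded saddle connections $\gamma$ of $x$. Its central charge is $Z_x$, and it lies in $U_\theta(x)$ for every regular $\theta$.
\end{prop}
\begin{proof}
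Let $\theta$ be any regular value. By Lemma \ref{chamber}, Proposition \ref{hearts}(3) and \eqref{eq_period}, there is exactly one point $\sigma\in U_\theta(x)$ with central charge $Z_x$, and any solution of \eqref{eq_char} must be this point. We show that $\sigma$ is a solution.

Let $\gamma$ be a graded saddle connection of phase $\phi$. After a shift, we may assume that $\phi\in(\theta,\theta+1)$. By Proposition \ref{hearts}, $X_\gamma$ lies in $\cH_\theta(x)$ and has central charge $\ell(\gamma)e^{i\pi\phi}$. It remains to prove that it is semistable.

Let $0\to Y\to X_\gamma\to Q\to0$ be exact in $\cH_\theta(x)$, with $Y\ne0$. Choose a regular value $\eta\in(\phi-1,\theta)$, and apply Proposition \ref{hearts}(2) to $\eta$. It shows that $X_\gamma\in\cH_\eta(x)$, and that each simple object of $\cH_\theta(x)$ lies in $\cH_\eta(x)$ or $\cH_\eta(x)[1]$. So the cohomology of $Y$ and $Q$ with respect to $\cH_\eta(x)$ is concentrated in degrees $-1$ and $0$. The exact sequence
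\[
0=H^{-2}(Q)\to H^{-1}(Y)\to H^{-1}(X_\gamma)=0
\]
shows that $Y\in\cH_\eta(x)$. Thus $Z_x(Y)\in\bH_\theta\cap\bH_\eta$, and the phase of $Y$ is less than $\eta+1$. Letting $\eta$ decrease to $\phi-1$, we see that it is at most $\phi$.
\end{proof}

\subsection{The isomorphism}
\begin{thm}
\label{main}
The map $\tK$ is a biholomorphism from $\tM$ onto $\Stab^\circ(\D_n^N)$. It is equivariant for $B_{n+1}$ and $\C$, and $\cZ\circ\tK=\cW_N$.
\end{thm}
\begin{proof}
The last identity is part of Proposition \ref{construct}.

\smallskip
\emph{Equivariance.} Let $\gamma$ run over the graded saddle connections of $x$. Those of $gx$ are the same curves, with the same phases and lengths, and their classes are $g\gamma$. Since $X_{g\gamma}=\Phi_gX_\gamma$, the stability condition $\Phi_g\cdot\tK(x)$ satisfies \eqref{eq_char} for $gx$.

The graded saddle connections of $t\cdot x$ are the curves $e^{-2\pi it/d}\gamma$, with phases $\phi(\gamma)-\Re t$ and with lengths multiplied by $|e^{-i\pi t}|$. They depend continuously on $t$, so their classes in $\Arc$ do not change. Hence $t\cdot\tK(x)$ satisfies \eqref{eq_char} for $t\cdot x$. Both equivariances now follow from uniqueness.

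\smallskip
\emph{Local structure.} Let $\theta$ be regular for $x$. For $y\in V_\theta(x)$, we have $\tK(y)\in U_\theta(y)=U_\theta(x)$. Proposition \ref{deform} and Lemma \ref{chamber} identify both $V_\theta(x)$ and $U_\theta(x)$ with $\bH_\theta^n$, and $\tK$ is the identity in these coordinates. So we have a homeomorphism
\begin{equation}
\label{eq_chart}
\tK\colon V_\theta(x)\xrightarrow{\ \sim\ }U_\theta(x).
\end{equation}
Thus $\tK$ is continuous and open. It is holomorphic, being locally $\cZ^{-1}\circ\cW_N$. Since $T_\theta(x_0)$ consists of shifts of $c_1,\dots,c_n$, Lemma \ref{component} gives $\tK(x_0)\in\Stab^\circ(\D)$. So the whole image lies in this component.

\smallskip
\emph{Surjectivity.} It suffices to show that the image is closed. Put $\varepsilon:=1/(n(n+1))$. If $\sigma$ is in the closure of the image, then $\dist(\sigma,\tK(x))<\varepsilon$ for some $x$. The phases of the saddle connections of $x$ take at most $\binom{n+1}{2}$ values modulo $\Z$, so some $\theta$ has distance at least $\varepsilon$ from all of them. The simple objects of $\cH_\theta(x)$ are then semistable for $\tK(x)$ with phases in $[\theta+\varepsilon,\theta+1-\varepsilon]$. Hence $\sigma\in U_\theta(x)$, and $\sigma$ is in the image by \eqref{eq_chart}.

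\smallskip
\emph{Injectivity.} Suppose that $\tK(x)=\tK(x')$, and take $\theta$ regular for both points. Then $Z_x=Z_{x'}$ and $\cH_\theta(x)=\cH_\theta(x')$. Comparing simple objects and using Proposition \ref{objects}, we get $T_\theta(x)=T_\theta(x')$ in $\Arc$. Corresponding edges therefore join roots with the same labels and have the same periods. Corresponding adjacent pairs have the same index, by Proposition \ref{homs}(2).

These data determine the flat surface. Indeed, the period of an edge determines its strip together with the two boundary roots. By \eqref{eq_rays}, the indices determine the relative positions of the strips among the $N$ sectors at each root, and the remaining sectors are half-planes. So the evident maps between the pieces glue to an orientation preserving isometry from the flat surface of $x$ to that of $x'$, which matches roots and edges. It is a conformal automorphism of $\C$ and preserves the barycenter $0$ of the roots. Hence it is $z\mapsto e^{-2\pi it/d}z$ for some $t\in\C$, and
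\[
x'=g(t\cdot x)\quad\text{for some }g\in B_{n+1}.
\]

Let $\gamma\in T_\theta(x)$. Up to shift, the curve $e^{-2\pi it/d}\gamma$ has class $\gamma$ as an arc of $t\cdot x$, and therefore class $g\gamma$ as an arc of $x'$. It is also the edge of $T_\theta(x')$ with class $\gamma$. So the set $\cS:=\{\gamma\in\Arc\mid g\gamma\sim\gamma\}$ contains $T_\theta(x)$.

This set is invariant under shifts. It is also saturated: $g$ commutes with $\tau_\alpha$ for $\alpha\in\cS$, and $\gamma\sim\tau_\alpha^{-1}\beta$ in a triangle. By Proposition \ref{principle}, it contains every $c_j$. Thus $g$ commutes with every $\tau_j$, so it is central and acts on $\tM$ as an element of $\C$. We conclude that $x'=t'\cdot x$ for some $t'\in\C$. Then $t'$ fixes $\tK(x)$. Since $\C$ acts freely on $\Stab(\D)$, we get $t'=0$ and $x'=x$.

\smallskip
Finally, a holomorphic bijection between complex manifolds of the same dimension is biholomorphic.
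\end{proof}

Since $M_n$ is aspherical \cite[Section 1.4]{KT08}, we also recover the following consequence from \cite{Ike17}.

\begin{cor}
The space $\Stab^\circ(\D_n^N)$ is contractible for all $N\ge2$ and $n\ge1$.
\end{cor}

\end{document}
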